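\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\pmb{\alpha}}
\newcommand{\rodd}{[r]_{\mathrm{odd}}}
\newcommand{\Pinf}{P^{\Sym}_{\infty,p}}
\newcommand{\Pd}{P^{\Sym}_{d,p}}
\newcommand{\Pt}[1]{\tilde{P}^{\Sym,#1}_{p}}
\newcommand{\Ptw}[2]{\tilde{P}^{\Sym,#1}_{p,#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
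\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Gauss sums and distributions with the same moments]{Gauss sums and families of distributions with the same moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulman, Kaplan, Singhal and Warnaar found large families of measures on finite abelian $p$-groups that share all of their moments. The measures are reweightings of the limiting cokernel distribution of random symmetric $p$-adic matrices, and the original proof uses Hall--Littlewood functions and basic hypergeometric series. We give a short proof that uses neither. For $d\times d$ matrices, the difference of two such moments is $(-1)^d$ times a nonnegative number, because of the classical formula for the square of a Gauss sum. Its limit as $d\to\infty$ must therefore be zero. We obtain the theorem in full, for every real $p>1$, with an explicit constant in the accompanying bound on the moments.
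\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Fulman, Kaplan, Singhal and Warnaar \cite{FKSW}, which produces many measures on finite abelian $p$-groups that cannot be told apart by their moments. The proof rests on one observation about quadratic Gauss sums. We first fix notation and state the results.

\subsection{Partitions and random symmetric matrices}

For a partition $\la$ we write $\abs{\la}$ for its size, $l(\la)$ for its length, $\la'$ for its conjugate and $m_i(\la)$ for the number of its parts equal to $i$. We put $n(\la):=\sum_{i\geq1}(i-1)\la_i$, and we call $\la$ \emph{strict} if its nonzero parts are distinct. Throughout, $p>1$ is real, $q:=1/p$, and $(x;q)_m:=\prod_{i=0}^{m-1}(1-xq^i)$ for $0\leq m\leq\infty$. When $p$ is prime, $G_\la:=\bigoplus_i\Z/p^{\la_i}\Z$.

The basic measure is
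\begin{equation}\label{Pinf}
\Pinf(\la):=\frac{q^{n(\la)+\abs{\la}}\,(q;q^2)_\infty}{\prod_{i\geq1}(q^2;q^2)_{\lfloor m_i(\la)/2\rfloor}}.
\end{equation}
It comes from the following theorem of Clancy, Kaplan, Leake, Payne and Wood, which we quote in the form recorded in \cite[Section 4]{FK}. Here $\Sym_d(\Z_p)$ is the compact additive group of symmetric $d\times d$ matrices over the $p$-adic integers. Almost every such matrix is nonsingular.

\begin{thm}[{\cite[Theorem 2]{CKLPW}}]\label{thm:cok}
Let $p$ be prime and let $A\in\Sym_d(\Z_p)$ be Haar random. If $l(\la)\leq d$, then the probability that $\cok(A)\cong G_\la$ is
\[
\Pd(\la)=\frac{(q;q)_d}{(q;q)_{d-l(\la)}}\cdot\frac{(q;q^2)_{\lceil (d-l(\la))/2\rceil}}{(q;q^2)_\infty}\cdot\Pinf(\la).
\]
If $l(\la)>d$, then this probability is $0$.
\end{thm}

\subsection{Measures with equal moments}

For fixed $\la$ and $\mu$, the number of surjective homomorphisms $G_\la\to G_\mu$ is a polynomial in $p$, see Lemma~\ref{lem:sur}. We denote its value at any real $p>1$ by $\abs{\Sur_p(\la,\mu)}$. In \cite{FKSW} the extension to real $p$ is made through a formula of Nguyen and Van Peski \cite[Proposition 6.2]{NVP}. That formula is rational in $p$ and correct at every prime, so the two extensions agree. The \emph{$\mu$-moment} of a measure $\nu$ on partitions is
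\[
M_{p,\mu}(\nu):=\sum_\la\nu(\la)\abs{\Sur_p(\la,\mu)}.
\]

Wood \cite{Wood} proved that $\Pinf$ governs the Sylow $p$-subgroups of sandpile groups of Erd\H{o}s--R\'enyi graphs. A key step is that a measure whose $\mu$-moments are at most $p^{n(\mu)}$ is determined by them. Slightly larger moments occur for $p=2$ in the work of M\'esz\'aros \cite{Mes} on regular graphs of even degree, and in the conjecture of \cite{FKSW} on bipartite graphs. The two distributions in question are different, yet their moments agree. The theorems below explain this.

Let $\kappa$ be a partition of length $r$, and let $[r]:=\{1,\dots,r\}$. For $S\subseteq[r]$ put $\chi_S(\la):=(-1)^{\sum_{i\in S}\la'_i}$, and define
\[
\Pt{\kappa}(\la):=p^{\sum_i\kappa_i\la'_i}\,\Pinf(\la),
\qquad
\Ptw{\kappa}{S}:=(1+\chi_S)\,\Pt{\kappa}.
\]
For an integer $k\geq0$ let
\[
c_k:=\prod_{i=0}^{k-1}(1+p^i)=q^{-\binom k2}(-1;q)_k.
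\]
The main theorem is the following. In \cite{FKSW} the constant in part (1) is left unspecified.

\begin{thm}[{\cite[Theorem 1.8]{FKSW}}]\label{thm:main}
Fix a real number $p>1$ and a partition $\kappa$ of length $r$. The following hold for every partition $\mu$.
\begin{enumerate}
\item $M_{p,\mu}\big(\Pt{\kappa}\big)\leq c_{\abs{\kappa}}\,p^{n(\mu)+\abs{\kappa}l(\mu)}$.
\item If $\kappa$ is strict and $S\subseteq[r]$ has odd size, then $M_{p,\mu}\big(\Ptw{\kappa}{S}\big)=M_{p,\mu}\big(\Pt{\kappa}\big)$.
\end{enumerate}
\end{thm}

We also prove its two companions. Write $\rodd$ for the collection of odd-sized subsets of $[r]$, and let $\A_r$ consist of the functions $\ba\colon\rodd\to\R$ such that
\begin{equation}\label{Ar}
\sum_{S\in\rodd}(-1)^{\abs{S\cap T}}\ba(S)\leq1\qquad\text{for all }T\subseteq[r].
\end{equation}
The corresponding affine combination of $\Pt{\kappa}$ and the measures $\Ptw{\kappa}{S}$ is
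\begin{equation}\label{Palpha}
\Ptw{\kappa}{\ba}:=\Big(1+\sum_{S\in\rodd}\ba(S)\chi_S\Big)\Pt{\kappa}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.9]{FKSW}}]\label{thm:family}
Fix a real number $p>1$ and a strict partition $\kappa$ of length $r$. The functions $\Ptw{\kappa}{\ba}$, for $\ba\in\A_r$, are nonnegative and pairwise distinct, and each has the same moments as $\Pt{\kappa}$.
\end{thm}

For $r=1$ we have $\A_1=[-1,1]$, and the common moments have a closed form.

\begin{thm}[{\cite[Theorem 1.10]{FKSW}}]\label{thm:onepart}
For real $p>1$, an integer $k\geq1$ and $\alpha\in[-1,1]$, the $\mu$-moments of $c_k^{-1}\Pt{(k)}$ and $c_k^{-1}\Ptw{(k)}{\alpha}$ both equal $p^{n(\mu)+kl(\mu)}$.
\end{thm}

Taking $p=2$ and $k=1$, the case $\alpha=-1$ is the distribution of M\'esz\'aros, and $\alpha=0$ is the one conjectured for bipartite graphs.

\subsection{Earlier work and the idea of the proof}

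At the level of ranks, the case $\kappa=(1)$ goes back to Poonen and Rains \cite[Proposition 2.22]{PR}. The only proof of the general theorem that we know is the one in \cite{FKSW}. It uses specializations of Hall--Littlewood functions to factor each summand of a moment into transition probabilities of a Markov chain. Two sums against the transition kernel are then computed from a Rogers--Szeg\H{o} evaluation and three basic hypergeometric transformations. One induction over the parts of $\kappa$ gives a multiple series for the moments, from which part (1) is deduced, and a second gives part (2).

Our proof of part (2) evaluates no $q$-series and has no induction. For a prime $p\equiv3\pmod4$, the weights that occur are, up to a positive constant and a sign $(-1)^{d\abs{S}}$, products of Gauss sums of the $d\times d$ matrix $A$. Such a product is a sum of additive characters of $A$, so its mean is nonnegative. When $\abs{S}$ is odd, the difference of the two moments is thus the limit of a sequence of alternating sign, and it vanishes. Analyticity in $q$ then gives the result for all real $p>1$. Part (1) reduces to the case $r=1$, where a two-term recurrence suffices.

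Averaging Gauss sums over symmetric matrices is a classical way to count representations of quadratic forms; see Carlitz \cite{Carlitz} for finite fields and Sato and Hironaka \cite{SH} for $\Z_p$. What we add is the use of the sign of this average as the size of the matrix varies. Lemma~\ref{lem:sur} and the passage from primes to real $p$ are standard, and Lemma~\ref{lem:base} is a known result with a standard proof. We prove all three, so that our only inputs are Theorem~\ref{thm:cok} and the two textbook facts stated in Section~\ref{sec:gauss}. We do not reprove the multiple series of \cite[Theorem 4.6]{FKSW}, which our argument does not need, or the results of that paper on other distributions.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} describes the functions that we average and relates them to Gauss sums. Theorems~\ref{thm:main}--\ref{thm:onepart} are proved in Section~\ref{sec:moments}. Two routine lemmas are left to Section~\ref{sec:technical}.

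\section{Preliminary material}\label{sec:prelim}

\subsection{Monomials}

For $j\geq0$ let
\[
N_j(\la):=\la'_1+\dots+\la'_j=\sum_{i\geq1}\min(\la_i,j).
\]
Thus $N_0=0$ and $N_1(\la)=l(\la)$. By a \emph{monomial} we mean a function of $\la$ and $p$ of the form
\begin{equation}\label{monomial}
f(\la)=\prod_{t=1}^s(\epsilon_tp)^{N_{j_t}(\la)},
\qquad s\geq0,\quad j_t\geq1,\quad\epsilon_t\in\{1,-1\}.
\end{equation}
Its \emph{sign} is $\sgn f:=\prod_t\epsilon_t^{j_t}$. This is the sign of the value of $f$ at a one-part partition $(m)$ with $m$ large. A product of monomials is a monomial, and signs multiply. A function is \emph{admissible} if it is a finite linear combination of monomials with coefficients in $\Z[p]$. We write
\[
\E(f):=\sum_\la\Pinf(\la)f(\la),
\qquad
\E_d(f):=\sum_\la\Pd(\la)f(\la).
\]
The next two lemmas are proved in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:sur}
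For all partitions $\la$ and $\mu$,
\begin{equation}\label{sur}
\abs{\Sur_p(\la,\mu)}=\prod_{i=1}^{l(\mu)}\Big(p^{N_{\mu_i}(\la)}-p^{i-1}p^{N_{\mu_i-1}(\la)}\Big),
\end{equation}
and this is nonnegative for all real $p>1$. In particular, as a function of $\la$ it is a $\Z[p]$-linear combination of monomials of sign $+1$.
\end{lemma}

\begin{lemma}\label{lem:analytic}
Let $f$ be admissible.
\begin{enumerate}
\item The series $\E(f)$ converges absolutely for all real $p>1$.
\item For prime $p$ we have $\E_d(f)\to\E(f)$ as $d\to\infty$.
\item Let $h$ be a polynomial. If $\E(f)=h(p)$ for infinitely many primes $p$, then $\E(f)=h(p)$ for all real $p>1$.
\end{enumerate}
\end{lemma}

\subsection{Gauss sums}\label{sec:gauss}

We use two textbook facts. First, for an odd prime $p$ and $A\in\Sym_d(\Z_p)$, there is an $H\in\GL_d(\Z_p)$ such that $HAH^{T}$ is diagonal \cite[Chapter 15, Section 4.4]{CS}. Second, if $m\geq1$ is odd and $u$ is prime to $m$, then \cite[Section 1.5]{BEW}
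\begin{equation}\label{gauss}
\bigg(\sum_{x\bmod m}e^{2\pi iux^2/m}\bigg)^2=(-1)^{(m-1)/2}\,m.
\end{equation}
For $j\geq1$ and $A\in\Sym_d(\Z_p)$, define
\[
g_j(A):=\sum_{x\in(\Z/p^j\Z)^d}e^{2\pi i\,x^{T}\!Ax/p^j},
\]
where $x^T\!Ax$ is read modulo $p^j$. As a function of $A$, each summand is a continuous character of the additive group $\Sym_d(\Z_p)$.

\begin{lemma}\label{lem:gauss}
Let $p\equiv3\pmod4$ be prime. If $A\in\Sym_d(\Z_p)$ and $\cok(A)\cong G_\la$, then
\[
g_j(A)^2=(-p)^{jd+N_j(\la)}
\qquad\text{and}\qquad
g_j(A)\,\overline{g_j(A)}=p^{jd+N_j(\la)}.
\]
\end{lemma}

\begin{proof}
Replacing $A$ by $HAH^T$ changes neither $g_j(A)$ nor the isomorphism type of $\cok(A)$. We may therefore take $A=\diag(u_1p^{\la_1},\dots,u_dp^{\la_d})$ with units $u_k$, where $\la$ is padded with zeros. Then $g_j(A)$ is a product of $d$ sums in one variable. With $v=\min(\la_k,j)$, the $k$th of these is $p^v$ times a sum as in \eqref{gauss} with $m=p^{j-v}$. Since $p\equiv3\pmod4$, its square is $p^{2v}(-p)^{j-v}=(-p)^{j+v}$. Multiplying over $k$ gives the first identity, and taking absolute values gives the second.
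\end{proof}

\section{Computing moments}\label{sec:moments}

\subsection{Monomials of negative sign}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:vanish}
If $f$ is a monomial with $\sgn f=-1$, then $\E(f)=0$ for all real $p>1$.
\end{prop}

\begin{proof}
There are infinitely many primes $p\equiv3\pmod4$, so by Lemma~\ref{lem:analytic}(3) it is enough to treat these. Write $f$ as in \eqref{monomial}, and let $A\in\Sym_d(\Z_p)$ have cokernel $G_\la$. By Lemma~\ref{lem:gauss},
\[
(-1)^d\,p^{d(j_1+\dots+j_s)}f(\la)
=\prod_{t=1}^s(\epsilon_tp)^{j_td+N_{j_t}(\la)}
=\prod_{t:\,\epsilon_t=-1}g_{j_t}(A)^2\prod_{t:\,\epsilon_t=1}g_{j_t}(A)\,\overline{g_{j_t}(A)}.
\]
When expanded, the right-hand side is a sum of characters of $\Sym_d(\Z_p)$. Every character has Haar mean $0$ or $1$. Averaging over $A$, we find that
\[
(-1)^d\,\E_d(f)\geq0\qquad\text{for all }d\geq1.
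\]
By Lemma~\ref{lem:analytic}(2), even $d$ give $\E(f)\geq0$ and odd $d$ give $\E(f)\leq0$.
\end{proof}

\subsection{The case of one part}

We start from the moments of $\Pinf$ itself, which were found in \cite[Theorem 11]{CKLPW}. The proof below is the usual count of surjections, as in \cite{Wood}.

\begin{lemma}\label{lem:base}
For all real $p>1$, we have $M_{p,\mu}\big(\Pinf\big)=p^{n(\mu)}$.
\end{lemma}

\begin{proof}
Let $p$ be prime and $d\geq l(\mu)$. Surjections $\cok(A)\to G_\mu$ correspond to surjections $F\colon\Z_p^d\to G_\mu$ with $FA=0$. Fix a surjection $F$. Since $A\mapsto HAH^T$ preserves Haar measure, in computing the probability that $FA=0$ we may assume that $\ker F=\bigoplus_{i=1}^dp^{\mu_i}\Z_p$. As $A$ is symmetric and $\mu$ is weakly decreasing, $FA=0$ then holds exactly when $p^{\mu_i}$ divides $A_{ij}$ for all $i\leq j$. This has probability
\[
\prod_{i=1}^dq^{(d-i+1)\mu_i}=p^{n(\mu)-d\abs{\mu}}.
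\]
There are $p^{d\abs{\mu}}$ homomorphisms $\Z_p^d\to G_\mu$, and the proportion that are surjective tends to $1$ as $d\to\infty$. Hence $\E_d\big(\abs{\Sur_p(\,\cdot\,,\mu)}\big)\to p^{n(\mu)}$, and Lemma~\ref{lem:analytic} finishes the proof.
\end{proof}

\begin{prop}\label{prop:onepart}
For all real $p>1$ and all integers $k\geq0$,
\[
M_{p,\mu}\big(\Pt{(k)}\big)=c_k\,p^{n(\mu)+kl(\mu)}.
\]
\end{prop}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:base}. Let $l=l(\mu)$, and let $\mu^+$ be $\mu$ with an extra part equal to $1$, so that $n(\mu^+)=n(\mu)+l$. Passing from $\mu$ to $\mu^+$ multiplies \eqref{sur} by $p^{l(\la)}-p^{l}$. In other words,
\[
p^{l(\la)}\abs{\Sur_p(\la,\mu)}=\abs{\Sur_p(\la,\mu^+)}+p^{l}\abs{\Sur_p(\la,\mu)}.
\]
Summing against $\Pt{(k)}$ and using induction on $k$, we get
\[
M_{p,\mu}\big(\Pt{(k+1)}\big)
=c_k\,p^{n(\mu)+l+k(l+1)}+c_k\,p^{n(\mu)+l+kl}
=c_{k+1}\,p^{n(\mu)+(k+1)l}.\qedhere
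\]
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\la'_i\leq\la'_1$ for all $i$, we have $\Pt{\kappa}\leq\Pt{(\abs{\kappa})}$ pointwise. As $\abs{\Sur_p(\la,\mu)}\geq0$, part (1) follows from Proposition~\ref{prop:onepart}.

For part (2), put $f(\la):=\chi_S(\la)\,p^{\sum_j\kappa_j\la'_j}$, so that
\begin{equation}\label{difference}
M_{p,\mu}\big(\Ptw{\kappa}{S}\big)-M_{p,\mu}\big(\Pt{\kappa}\big)=\E\big(f\cdot\abs{\Sur_p(\,\cdot\,,\mu)}\big).
\end{equation}
Let $\sigma_j=-1$ for $j\in S$ and $\sigma_j=1$ otherwise. Using $\la'_j=N_j(\la)-N_{j-1}(\la)$, together with $\sigma_{r+1}=1$ and $\kappa_{r+1}=0$, we obtain
\begin{equation}\label{byparts}
f(\la)=\prod_{j=1}^r\big(\sigma_jp^{\kappa_j}\big)^{\la'_j}
=\prod_{j=1}^r\big(\sigma_j\sigma_{j+1}\,p^{\kappa_j-\kappa_{j+1}}\big)^{N_j(\la)}.
\end{equation}
Because $\kappa$ is strict, each base on the right is a product of factors $\pm p$, so $f$ is a monomial. Evaluating at $\la=(m)$ with $m\geq r$ shows that $\sgn f=(-1)^{\abs{S}}=-1$. By Lemma~\ref{lem:sur}, the function averaged in \eqref{difference} is therefore a linear combination of monomials of sign $-1$. Its mean is zero by Proposition~\ref{prop:vanish}.
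\end{proof}

Strictness is needed in \eqref{byparts} only when $\sigma_j\neq\sigma_{j+1}$. Part (2) thus holds for any $\kappa$ and any odd-sized $S\subseteq[r]$, provided that $\kappa_j>\kappa_{j+1}$ whenever exactly one of $j$ and $j+1$ lies in $S$. For instance, it holds for $\kappa=(1,1,1)$ and $S=\{1,2,3\}$.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Given $\la$, let $T$ be the set of $i\in[r]$ for which $\la'_i$ is even. For $S\in\rodd$ we have $\chi_S(\la)=(-1)^{\abs{S\setminus T}}=-(-1)^{\abs{S\cap T}}$, so \eqref{Ar} says that \eqref{Palpha} is nonnegative. The moments agree by Theorem~\ref{thm:main}(2) and linearity. Finally, $\Pt{\kappa}$ is everywhere positive, so $\Ptw{\kappa}{\ba}$ determines the function $\sum_S\ba(S)\chi_S$. Every element of $(\Z/2\Z)^r$ occurs as $(\la'_1,\dots,\la'_r)\bmod2$, and the $\chi_S$ are distinct characters of this group. They are therefore linearly independent, and $\ba$ is determined.
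\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onepart}]
Combine Proposition~\ref{prop:onepart} with Theorem~\ref{thm:family} for $\kappa=(k)$.
\end{proof}

\section{Technical lemmas}\label{sec:technical}

\subsection{Counting surjections}

\begin{proof}[Proof of Lemma~\ref{lem:sur}]
Let $p$ be prime. A homomorphism $G_\la\to G_\mu$ is a tuple of homomorphisms $\phi_i\colon G_\la\to\Z/p^{\mu_i}\Z$ for $1\leq i\leq l(\mu)$. It is surjective exactly when the reductions of the $\phi_i$ modulo $p$ are linearly independent. The group $\Hom(G_\la,\Z/p^j\Z)$ has order $p^{N_j(\la)}$. Reduction modulo $p$ maps it onto a subspace $V_j$ of $\Hom(G_\la,\Z/p\Z)$, with kernel of order $p^{N_{j-1}(\la)}$, and $V_1\supseteq V_2\supseteq\cdots$.

Suppose that $\phi_1,\dots,\phi_{i-1}$ have been chosen with independent reductions. Since $\mu$ is weakly decreasing, these reductions span a subspace of $V_{\mu_i}$, of size $p^{i-1}$. Hence exactly $p^{i-1}p^{N_{\mu_i-1}(\la)}$ of the $p^{N_{\mu_i}(\la)}$ choices of $\phi_i$ are excluded. This proves \eqref{sur} for primes. The right-hand side is a polynomial in $p$, and it defines the left-hand side for real $p>1$.

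The $i$th factor of \eqref{sur} has the sign of $\la'_{\mu_i}-(i-1)$. This integer is nonnegative for $i=1$, and it drops by at most one when $i$ increases by one. So either all factors are positive or one of them is zero.
\end{proof}

\subsection{Convergence and analytic continuation}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Suppose first that $f$ is the monomial \eqref{monomial}. Put $k=j_1+\dots+j_s$ and $l=l(\la)$. By \eqref{Pinf},
\[
q^{\binom{k+1}{2}}\,\Pinf(\la)f(\la)=\pm\frac{(q;q^2)_\infty\,q^{e(\la)}}{\prod_{i\geq1}(q^2;q^2)_{\lfloor m_i(\la)/2\rfloor}},
\]
where the sign does not depend on $q$, and where
\[
e(\la):=\binom{k+1}{2}+n(\la)+\abs{\la}-\sum_{t=1}^sN_{j_t}(\la)\geq\abs{\la}+\frac{(l-k)(l-k-1)}{2}\geq0.
\]
Here we used $n(\la)\geq\binom l2$ and $N_j(\la)\leq jl$. The right-hand side of the first display is thus holomorphic in the complex disc $\abs{q}<1$. Fix $0<\rho<1$. For $\abs{q}\leq\rho$, the denominator is a product of at most $l$ factors, each of modulus at least $1-\rho$. Since $\rho^{(l-k)(l-k-1)/2}(1-\rho)^{-l}$ is a bounded function of $l$, the whole expression is $O(\rho^{\abs{\la}})$, uniformly in $\la$ and in $\abs{q}\leq\rho$. Moreover, $\sum_\la\rho^{\abs{\la}}=1/(\rho;\rho)_\infty$ is finite.

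By linearity, this proves (1) for every admissible $f$. It also shows that, for a sufficiently large integer $m$, the function $q^m\big(\E(f)-h(1/q)\big)$ extends holomorphically to $\abs{q}<1$. Under the hypothesis of (3), its zeros accumulate at $q=0$, so it vanishes identically.

Finally, Theorem~\ref{thm:cok} shows that the ratio $\Pd(\la)/\Pinf(\la)$ is at most $1/(q;q^2)_\infty$ and tends to $1$ as $d\to\infty$. Part (2) now follows from (1) by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEW}
B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi Sums}, Wiley, New York, 1998.

\bibitem{Carlitz}
L. Carlitz, \emph{Representations by quadratic forms in a finite field}, Duke Math. J. \textbf{21} (1954), 123--137.

\bibitem{CKLPW}
J. Clancy, N. Kaplan, T. Leake, S. Payne and M. M. Wood, \emph{On a Cohen--Lenstra heuristic for Jacobians of random graphs}, J. Algebraic Combin. \textbf{42} (2015), 701--723.

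\bibitem{CS}
J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third edition, Springer, New York, 1999.

\bibitem{FK}
J. Fulman and N. Kaplan, \emph{Random partitions and Cohen--Lenstra heuristics}, Ann. Comb. \textbf{23} (2019), 295--315.

\bibitem{FKSW}
J. Fulman, N. Kaplan, D. Singhal and S. O. Warnaar, \emph{Sandpile groups of random bipartite graphs and families of distributions with the same moments}, arXiv:2607.08607 (2026).

\bibitem{Mes}
A. M\'esz\'aros, \emph{The distribution of sandpile groups of random regular graphs}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6529--6594.

\bibitem{NVP}
H. H. Nguyen and R. Van Peski, \emph{Universality for cokernels of random matrix products}, Adv. Math. \textbf{438} (2024), Paper No. 109451.

\bibitem{PR}
B. Poonen and E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012), 245--269.

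\bibitem{SH}
F. Sato and Y. Hironaka, \emph{Local densities of representations of quadratic forms over $p$-adic integers (the non-dyadic case)}, J. Number Theory \textbf{83} (2000), 106--136.

\bibitem{Wood}
M. M. Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer. Math. Soc. \textbf{30} (2017), 915--958.

\end{thebibliography}

\end{document}
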